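\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,booktabs,cite}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nearly Optimal Complexity of Sequential Deterministic Quantization Under the Quadrangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the design of an optimal $M$-level sequential deterministic quantizer (SDQ) for a $q$-ary input discrete memoryless channel with $N$ outputs, when the cost satisfies the quadrangle inequality.
He, Cai, Song, and Mei solved this problem in $O(q(N-M)M)$ time.
A recent shortest path algorithm of Chi and Lian gives $O(qN\log K)$, where $K=\min\{M,N-M\}$.
We present a randomized algorithm that always returns an optimal SDQ.
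It takes $O(qN\log\log K)$ expected time, and $O(qN\log\log(K/\delta))$ time with probability at least $1-\delta$.
We then prove a superlinear lower bound.
For $M\le N/2$, an algorithm with error probability $\delta$ that accesses the cost only by evaluating it on intervals needs $\Omega(N\log K_\delta/\log\log K_\delta)$ evaluations, where $K_\delta=\min\{M,\log(1/\delta)\}$.
For all $\delta\le 1/M$, including the deterministic case, this is tight up to the factor $\log\log K_\delta$.
Whether linear expected time is possible remains open.
\end{abstract}

\begin{IEEEkeywords}
Discrete memoryless channel, quadrangle inequality, query complexity, randomized algorithm, sequential deterministic quantizer.
\end{IEEEkeywords}

\section{Introduction}

Consider a discrete memoryless channel (DMC) with input $X\in\{x_1,\ldots,x_q\}$ and output $Y\in\{y_1,\ldots,y_N\}$.
For $2\le M<N$, an $M$-level sequential deterministic quantizer (SDQ) is a set $\Lambda$ of integer thresholds $0=\lambda_0<\lambda_1<\cdots<\lambda_M=N$.
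It maps $y_j$ to $Z=i$ when $\lambda_{i-1}<j\le\lambda_i$.
Given a concave function $\phi$ on the probability simplex, the cost of $\Lambda$ is
\begin{equation}\label{eq:cost}
 C(\Lambda)=\sum_{z=1}^{M}P_Z(z)\,\phi\big(P_{X|Z}(\cdot|z)\big)=\sum_{i=1}^{M}w(\lambda_{i-1}+1,\lambda_i),
\end{equation}
where $w(l,r)$ is the contribution of a level that collects $y_l,\ldots,y_r$.
If $\phi$ is the entropy, then minimizing $C$ maximizes the mutual information (MI) $I(X;Z)$.
Our task is to find an SDQ of least cost when $w$ satisfies the quadrangle inequality (QI) \cite{Yao80},
\begin{equation}\label{eq:QI}
 w(i,k)+w(j,l)\le w(i,l)+w(j,k),\qquad 1\le i<j\le k<l\le N.
\end{equation}

For binary inputs, Kurkoski and Yagi \cite{KY} found MI-maximizing quantizers by dynamic programming (DP).
Their method was accelerated in \cite{IO,SI} with the SMAWK algorithm \cite{SMAWK}.
He, Cai, Song, and Mei \cite{He} treated general $q$ and $\phi$.
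They obtained complexity $O(q(N-M)M)$ under the QI and proved the QI for two broad classes of channels and costs.

Under the QI, the task is an instance of finding a shortest path with exactly $M$ links in a Monge graph.
Bein, Larmore, and Park \cite{BLP} attached a price to each link and searched for the right price, in time that depends on the magnitude of the costs.
Bounds independent of this magnitude were given by Aggarwal, Schieber, and Tokuyama \cite{AST}, Schieber \cite{Schieber}, and Wan \cite{Wan}.
The best such bound known to us is due to Chi and Lian \cite{CL}.
Their deterministic algorithm designs an optimal SDQ in $O(qN\log K)$ time, where
\[
 K=\min\{M,N-M\}.
\]
All of these algorithms access the cost only by evaluating $w$.
The natural goal is $O(N)$ evaluations and $O(qN)$ time, which is the time needed to read the channel.
We come within a factor $\log\log K$ of this goal, and we show that it cannot be reached either deterministically or with high probability.

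\subsection{Contributions of This Paper}

Our results are as follows; see also Table~\ref{tab:bounds}.
\begin{enumerate}
\item We give an algorithm that always finds an optimal SDQ under the QI and has expected complexity $O(qN\log\log K)$ (Theorem~\ref{thm:upper}).
It uses a lemma of Chi and Lian on cutting an instance into blocks.
The new step is to sample the marginal costs of suitably chosen blocks, in the manner of the Floyd--Rivest selection algorithm \cite{FR}.
In linear time, this reduces the number of candidate prices from $D$ to $O(D^{4/5})$.
\item We prove a superlinear lower bound on the number of evaluations of $w$ (Theorem~\ref{thm:lower}).
It shows that no deterministic algorithm can improve on \cite{CL} by more than a factor $\log\log M$ when $M\le N/2$.
It also shows that our algorithm is nearly optimal among those that succeed with high probability.
We know of no earlier superlinear bound of this kind.
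The $\Omega(N\log N)$ bound for clustering in \cite{CL} concerns unsorted input and does not apply here.
\end{enumerate}

\begin{table}[t]
\caption{Number of Evaluations of $w$ Under the QI. Lower Bounds Are for $\log N\le M\le N/2$}
\label{tab:bounds}
\centering
\begin{tabular}{lll}
\toprule
Guarantee & Upper bound & Lower bound (this paper)\\
\midrule
Deterministic & $O((N-M)M)$ \cite{He}; \ $O(N\log K)$ \cite{CL} & $\Omega(N\log M/\log\log M)$\\
With probability $1-1/N$ & $O(N\log\log N)$ (this paper) & $\Omega(N\log\log N/\log\log\log N)$\\
In expectation & $O(N\log\log K)$ (this paper) & no superlinear bound\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section~\ref{sec:pre} collects the facts we need about prices.
Section~\ref{sec:upper} develops the algorithm, and Section~\ref{sec:lower} proves the lower bound.
Section~\ref{sec:app} applies the algorithm to specific channels and costs.
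Section~\ref{sec:end} lists the questions that remain.

\subsection{Notations}

Write $c(u,v)=w(u+1,v)$ for $0\le u<v\le N$.
The QI then reads
\[
 c(u,v)+c(u',v')\le c(u,v')+c(u',v),\qquad u<u'<v<v'.
\]
We view $c$ as an array in which the entry $(u,v)$ lies in \emph{column} $v$ and has \emph{length} $v-u$.
A \emph{block} is an integer interval $B=[a,b]$ with $0\le a<b\le N$.
Its length is $|B|=b-a$, and its columns are $a+1,\ldots,b$.
An $m$-level SDQ of $B$ has thresholds $a=\lambda_0<\cdots<\lambda_m=b$, \emph{cells} $(\lambda_{i-1},\lambda_i)$, and cost $\sum_i c(\lambda_{i-1},\lambda_i)$.
The least such cost is $f_B(m)$.
The \emph{gains} of $B$ are
\[
 g_B(m)=f_B(m)-f_B(m+1),\qquad 1\le m<|B|,
\]
and they are always counted with multiplicity.
For a \emph{price} $\tau\in\mathbb R$, an SDQ of $B$ is \emph{$\tau$-optimal} if it minimizes the \emph{priced cost}, which is its cost plus $\tau$ times its number of levels.
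Let $L^-_B(\tau)$ and $L^+_B(\tau)$ be the least and the largest number of levels of a $\tau$-optimal SDQ.
We set $L_B^\pm(+\infty)=1$ and $L_B^\pm(-\infty)=|B|$, which are the values for large $|\tau|$.
The subscript is omitted when $B=[0,N]$.

A \emph{query} is one evaluation of $w$.
As in \cite{He}, it takes $O(q)$ time after $O(qN)$ preprocessing.
Arithmetic operations, comparisons, and draws of uniform random integers take unit time.
In the lemmas we also charge unit time for a query.
Inside $O(\cdot)$ and $\Omega(\cdot)$, $\log x$ means $\max\{1,\log_2x\}$.
Finally, $(x)_+=\max\{x,0\}$.

\section{Preliminaries}\label{sec:pre}

The QI is assumed from now on.
The following facts are known \cite{BLP,AST,Wilber,GP}; see \cite[Section 3]{Wan} for this form.

\begin{lemma}\label{lem:known}
Let $B=[a,b]$ be a block and let $\tau$ be a price.
\begin{enumerate}
\item The gain $g_B(m)$ is nonincreasing in $m$. Hence
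\begin{equation}\label{eq:count}
 L_B^-(\tau)=1+\#\{m:g_B(m)>\tau\},\qquad L_B^+(\tau)=1+\#\{m:g_B(m)\ge\tau\}.
\end{equation}
\item Neither $L^-_B(\tau)$ nor $L^+_B(\tau)$ decreases when $B$ is enlarged.
\item In $O(|B|)$ time one can compute $L^\pm_{[a,v]}(\tau)$ for all $a<v\le b$.
In the same time one can compute a $\tau$-optimal SDQ of $B$ with any prescribed number of levels between $L_B^-(\tau)$ and $L_B^+(\tau)$.
\end{enumerate}
\end{lemma}

We call the computation in part 3) a \emph{pass}.
A $\tau$-optimal SDQ with $m$ levels has cost $f_B(m)$, and $L^-(g(M))\le M<L^+(g(M))$.
So one pass solves our problem once $g(M)$ is known.

The next lemma is due to Chi and Lian \cite{CL}.
We include its short proof because both of our theorems depend on it.

\begin{lemma}\label{lem:cut}
If a block $B$ is cut into consecutive blocks $B_1,\ldots,B_t$, then for every $\tau$ and either sign,
\[
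 \Big|L^\pm_B(\tau)-\sum_{i=1}^t L^\pm_{B_i}(\tau)\Big|\le t-1.
\]
\end{lemma}

\begin{IEEEproof}
By induction it suffices to cut $[a,b]$ at one point $z$.
Fix the sign and the price, drop them from the notation, and put $L_{[u,u]}=0$.
Take a $\tau$-optimal SDQ with $L_{[a,b]}$ levels.
Between any two of its thresholds $u<v$ it is $\tau$-optimal and has $L_{[u,v]}$ levels, since otherwise that part could be replaced.
If $z$ is a threshold, then $L_{[a,b]}=L_{[a,z]}+L_{[z,b]}$.
Otherwise $u<z<v$ for some cell $(u,v)$, and
\[
 L_{[a,b]}=L_{[a,u]}+L_{[v,b]}+1=L_{[a,v]}+L_{[u,b]}-1.
\]
Part 2) of Lemma~\ref{lem:known} gives $L_{[a,u]}+L_{[v,b]}\le L_{[a,z]}+L_{[z,b]}\le L_{[a,v]}+L_{[u,b]}$, and the claim follows.
\end{IEEEproof}

To compute a single gain, we use the secant method of Eisner and Severance \cite{ES}.

\begin{lemma}\label{lem:secant}
If $m_1\le m<m_2$ and $f_B(m_1),f_B(m_2)$ are known, then $g_B(m)$ can be found in $O((m_2-m_1)|B|)$ time.
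\end{lemma}

\begin{IEEEproof}
Make a pass at $\tau=(f_B(m_1)-f_B(m_2))/(m_2-m_1)$, which is the mean of $g_B(m_1),\ldots,g_B(m_2-1)$.
By \eqref{eq:count}, the pass compares $g_B(m)$ with $\tau$, and we stop if they are equal.
If $g_B(m)>\tau$, then $g_B(m_2-1)<\tau$, so $m<L_B^-(\tau)<m_2$.
We then replace $m_2$ by $L^-_B(\tau)$.
If $g_B(m)<\tau$, then $g_B(m_1)>\tau$, so $m_1<L_B^+(\tau)\le m$.
We then replace $m_1$ by $L^+_B(\tau)$.
In both cases the pass supplies the new value of $f_B$, and $m_2-m_1$ decreases.
\end{IEEEproof}

\section{Randomized Search for the Optimal Price}\label{sec:upper}

We locate $g(M)$ by shrinking an interval that contains it.
The gains of the whole instance are expensive to compute.
By Lemma~\ref{lem:cut}, however, their ranks are close to those of the gains of short blocks, which are cheap.

\subsection{Brackets}

A \emph{bracket} is an open interval $(\tau_1,\tau_2)$, possibly unbounded, that contains $g(M)$.
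The number of gains of a block $B$ in the bracket is
\[
 D_B=L_B^-(\tau_1)-L_B^+(\tau_2).
\]
We call $D=D_{[0,N]}\ge1$ the \emph{gap}.
Among the $D$ gains of $[0,N]$ in the bracket, $g(M)$ is the $k$-th largest, where $k=M-L^+(\tau_2)+1$.

To \emph{test} a price $\tau$ is to make a pass on $[0,N]$.
If $M<L^-(\tau)$, then $g(M)>\tau$, and we replace $\tau_1$ by $\max\{\tau_1,\tau\}$.
If $M\ge L^+(\tau)$, then $g(M)<\tau$, and we replace $\tau_2$ by $\min\{\tau_2,\tau\}$.
Otherwise $g(M)=\tau$ and the search ends.

\begin{lemma}\label{lem:start}
In $O(N)$ time one can find either $g(M)$ or a bracket with gap at most $3K^2$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:start}.
\end{IEEEproof}

\begin{lemma}\label{lem:part}
Given a bracket, an integer $s\ge5$, and a positive integer $n$ (or $n=\infty$), one can cut $[0,N]$ in $O(N)$ time into $t$ blocks $B$ such that
\[
 |B|\le n,\qquad D_B\le s+3,\qquad t-1\le\frac{D+sN/n}{s-4}.
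\]
\end{lemma}

\begin{IEEEproof}
Two passes give $h(v)=D_{[0,v]}$ for all $v$, with $h(0)=0$.
By Lemma~\ref{lem:cut}, $|h(b)-h(a)-D_{[a,b]}|\le2$.
In particular, $h(b)\le h(b-1)+2$.
Proceed from left to right, and close the block that starts at $a$ at the first $b$ with $h(b)\ge h(a)+s$, $b-a=n$, or $b=N$.
Then $h(b)\le h(a)+s+1$, so $D_{[a,b]}\le s+3$.
A block closed by the first rule has $D_{[a,b]}\ge s-2$, and at most $N/n$ blocks are closed by the second.
Using Lemma~\ref{lem:cut} again,
\[
 (s-2)(t-1-N/n)\le\sum_B D_B\le D+2(t-1),
\]
which gives the bound on $t$.
\end{IEEEproof}

Fix such a partition and put $E=2(t-1)$.
Let $S$ be the multiset of all gains of its blocks that lie in the bracket, listed as $\theta_1\ge\cdots\ge\theta_{|S|}$.
Its elements are the $g_B(m)$ with $L_B^+(\tau_2)\le m<L_B^-(\tau_1)$.
Two passes on each block list these pairs $(B,m)$ in $O(N)$ total time.
After that, Lemma~\ref{lem:secant} computes any one $g_B(m)$ in $O(s|B|)$ time.

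\begin{lemma}\label{lem:rank}
We have $|D-|S||\le E$. Moreover, let $F\ge0$ be an integer, and suppose that we test
\begin{enumerate}
\item some $\theta_i$ with $k-E-F\le i\le k-E$, a test that may be skipped if $k-E-F<1$; and
\item some $\theta_j$ with $k+E\le j\le k+E+F$, a test that may be skipped if $k+E+F>|S|$.
\end{enumerate}
Then either $g(M)$ is found or the new gap is at most $4E+2F$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:count}, the number of gains in an interval is a difference of two values of $L^\pm$.
Lemma~\ref{lem:cut} therefore shows that, in each subinterval of the bracket, the number of gains of $[0,N]$ is within $E$ of the number of elements of $S$.
This proves the first claim.

Below we count only the gains of $[0,N]$ in the old bracket, and we assume that $g(M)$ is not found.
Fewer than $i+E\le k$ of them exceed $\theta_i$, so $\theta_i$ becomes the upper end of the bracket.
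This discards at least $i-E\ge k-2E-F$ gains at the top.
If the test is skipped, the same bound holds because $k-2E-F\le0$.

Likewise, at least $j-E\ge k$ gains are at least $\theta_j$, so $\theta_j$ becomes the lower end.
Fewer than $j+E\le k+2E+F$ gains exceed it.
If the test is skipped, then $D\le|S|+E<k+2E+F$.
Subtracting the two counts gives the result.
\end{IEEEproof}

\subsection{Two Ways to Reduce the Gap}

\begin{lemma}[Deterministic step]\label{lem:det}
In $O(N)$ time one can either find $g(M)$ or reduce the gap to at most $D/2$.
\end{lemma}

\begin{IEEEproof}
Apply Lemma~\ref{lem:part} with $s=20$ and $n=\infty$, so that $E\le D/8$.
Compute all of $S$ in $O(N)$ time.
Find $\theta_{k-E}$ and $\theta_{k+E}$ by linear-time selection \cite{BFPRT}, and test those that exist.
Since $k-E\le D-E\le|S|$, Lemma~\ref{lem:rank} applies with $F=0$.
\end{IEEEproof}

\begin{lemma}[Random step]\label{lem:rand}
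There is an absolute constant $D_0$ with the following property.
If $D\ge D_0$, then in $O(N)$ time one can make at most two tests such that, with probability at least $1-2\exp(-2D^{1/5})$, either $g(M)$ is found or the new gap is at most $D^{5/6}$.
\end{lemma}

\begin{IEEEproof}
Let $s=\lceil D^{1/5}\rceil$.
Choose $D_0$ so large that $s\ge12$ and $38s^4\le D^{5/6}$ for all $D\ge D_0$.
Apply Lemma~\ref{lem:part} with $n=\lceil N/s^4\rceil$.
Then $t-1\le2s^5/(s-4)\le3s^4$, so $E\le6s^4$ and $0<|S|\le2s^5$.

Draw $s^3$ elements of $S$ independently and uniformly, compute them, and sort them.
Since $D<N$, this takes $O(s^3\cdot sn)=O(N+s^4)=O(N)$ time.
The sorted sample is $\theta_{i_1}\ge\theta_{i_2}\ge\cdots$ for some unknown indices $i_1\le i_2\le\cdots$.
Test $\theta_{i_j}$ for each of the following $j\in\{1,\ldots,s^3\}$ that exists:
\[
 \text{the largest $j$ with }\ j|S|/s^3\le k-E-3s^4,\qquad
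 \text{the smallest $j$ with }\ j|S|/s^3\ge k+E+3s^4.
\]

The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} states that the empirical distribution function of $r$ independent samples is uniformly within $\epsilon$ of the true one, except with probability at most $2\exp(-2r\epsilon^2)$.
Apply it to the sampled indices with $r=s^3$ and $\epsilon=1/s$.
Except with probability $2\exp(-2s)$, every $j$ satisfies
\[
 \big|\,i_j-j|S|/s^3\big|\le|S|/s+1\le3s^4.
\]
Consecutive values of $j|S|/s^3$ differ by at most $s^4$, and $k-E\le|S|$.
Hence the two tests, or their omission, satisfy the hypothesis of Lemma~\ref{lem:rank} with $F=7s^4$.
The new gap is at most $38s^4\le D^{5/6}$.
\end{IEEEproof}

\subsection{The Algorithm}

\begin{algorithm}[t]
\caption{Randomized design of an optimal SDQ}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE $N$, $M$, and query access to $w$.
\ENSURE An optimal $M$-level SDQ.
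\STATE Find a bracket, or $g(M)$, by Lemma~\ref{lem:start}.
\WHILE{$g(M)$ has not been found}
 \STATE Perform the deterministic step of Lemma~\ref{lem:det}.
 \STATE If $g(M)$ has not been found and $D\ge D_0$, perform the random step of Lemma~\ref{lem:rand}.
\ENDWHILE
\RETURN a $g(M)$-optimal SDQ with $M$ levels, found by one pass.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
If $w$ satisfies the QI, then Algorithm~\ref{alg:main} always returns an optimal SDQ. Its running time is
\begin{enumerate}
\item $O(qN\log\log K)$ in expectation;
\item $O(qN\log\log(K/\delta))$ with probability at least $1-\delta$, for every $0<\delta\le1/2$;
\item $O(qN\log K)$ in the worst case.
\end{enumerate}
The number of queries obeys the same bounds without the factor $q$.
\end{theorem}

\begin{IEEEproof}
A test never removes $g(M)$ from the bracket, so the output is optimal.
The first and last lines and each iteration use $O(N)$ queries and $O(qN)$ time.
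The gap starts at no more than $3K^2$ and at least halves in each iteration.
This proves 3), which is the bound of \cite{CL}.

For 2), note that
\[
 \sum_{D\ge D'}2\exp(-2D^{1/5})\le\exp(-D'^{1/5})\sum_{D\ge1}2\exp(-D^{1/5}),
\]
and that the last series converges.
So the left side is at most $\delta$ for some $D'\ge D_0$ with $D'=O(\log^5(1/\delta))$.
No two random steps start with the same gap.
With probability at least $1-\delta$, therefore, every random step that starts with $D\ge D'$ succeeds.
In that case the gap falls below $D'$ within $O(\log\log K)$ iterations, and $O(\log D')$ further iterations end the search.

Finally, 1) follows from 2) with $\delta=1/(2K)$, using 3) on the exceptional event.
\end{IEEEproof}

\section{A Superlinear Lower Bound}\label{sec:lower}

In this section an algorithm knows $N$ and $M$, and it learns about $w$ only through queries.
Computation is free.

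\begin{theorem}\label{thm:lower}
Let $M\le N/2$ and $0\le\delta\le1/2$, and put $K_\delta=\min\{M,\log_2(1/\delta)\}$, with $K_0=M$.
Suppose that a randomized algorithm makes at most $T$ queries and, for every $w$ satisfying the QI, returns an optimal $M$-level SDQ with probability at least $1-\delta$.
If $K_\delta$ exceeds an absolute constant, then
\[
 T=\Omega\left(N\,\frac{\log K_\delta}{\log\log K_\delta}\right).
\]
\end{theorem}

By truncation, the theorem also covers algorithms that are always correct and stop within $T$ queries with probability at least $1-\delta$.
For $\delta\le1/M$, Theorem~\ref{thm:upper} gives $T=O(N\log K_\delta)$.

The idea of the proof is as follows.
We start from a cost that depends only on the length of a cell, so that each price favors one length.
An adversary waits until the algorithm has read many entries near the currently favored length.
It then lowers a few unread entries, which forces longer or shorter cells in one small region.
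Because the total number of cells is fixed, the favored length elsewhere moves to entries that are mostly unread.

\subsection{The Hard Cost Functions}

Until the proof of Theorem~\ref{thm:lower}, assume that $M$ exceeds a large absolute constant and that $N\ge M^2$.
Put $\ell=\lfloor N/M\rfloor\ge M$.
Let $J$ be the largest integer such that
\[
 \gamma^{2J+3}\le M,\qquad\text{where } t=2J+2\text{ and }\gamma=400t.
\]
Thus $J=\Theta(\log M/\log\log M)$.
Let $\rho$ be the largest even integer with $\rho\gamma^{2J+1}\le\ell/16$, and define
\[
 V_j=\rho\gamma^{2(J-j)},\qquad W_j=\gamma V_j,\qquad 0\le j\le J.
\]
Then $W_0\le\ell/16$ and $W_{j+1}=V_j/\gamma$.
Since $\rho\ge\ell/(32\gamma^{2J+1})$, we also have
\begin{equation}\label{eq:large}
 V_j\ge4,\qquad MV_j/(t\ell)\ge5000.
\end{equation}

Take a complete binary tree of depth $J$.
Each node $\nu$ has an integer \emph{center} $\sigma_\nu$.
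The root has center $\ell$, and the children of a node $\nu$ of depth $j$ have centers $\sigma_\nu\pm2W_{j+1}$.
The \emph{zone} of $\nu$ is $[\sigma_\nu-W_j,\sigma_\nu+W_j]$, and its \emph{core} is $[\sigma_\nu-V_j,\sigma_\nu+V_j]$.
The zones of the two children are disjoint and lie strictly inside the core of their parent.
All zones lie in $[15\ell/16,17\ell/16]$.

Next we form a list.
For $j=0,\ldots,J$ in turn, append the endpoints of the zones of depth $j$, then a special symbol for $j$, and then the endpoints of the cores of depth $j$.
Finally, append all remaining integers from $1$ to $N$.
Give the $i$-th item the weight $R^{-i}$, where $R=8N^2$.
Write $\mu_\kappa$ for the weight of the integer $\kappa$, and $A_j$ for the weight of the symbol for $j$.
The weights smaller than a given weight $\omega$ add up to at most $2\omega/R$.

The \emph{base array} is
\[
 c(u,v)=\psi(v-u),\qquad \psi(d)=\sum_{\kappa=1}^{N}\mu_\kappa(d-\kappa)_+.
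\]
For a node $\nu$ of depth $j$, a \emph{$\nu$-notch} in column $z$ subtracts $A_j$ from every entry of that column whose length lies strictly inside the zone of $\nu$.
Every array below is the base array with at most one notch per column.
For integers $1\le\sigma\le N$, define the increasing sequence of prices
\[
 \tau_\sigma=\sum_{\kappa<\sigma}\mu_\kappa\kappa+\tfrac12\mu_\sigma\sigma.
\]
We call an array \emph{balanced} at a node $\nu$ of depth $j$ if
\begin{equation}\label{eq:bal}
 L^+(\tau_{\sigma_\nu+V_j/2})<M<L^-(\tau_{\sigma_\nu-V_j/2}).
\end{equation}

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item Every array with at most one notch per column satisfies the QI.
\item If no column of a block $B$ has a notch, then $\big|L_B^\pm(\tau_\sigma)-|B|/\sigma\big|<1$.
\item The base array is balanced at the root.
\item If an array is balanced at a node $\nu$ of depth $j$ and $|\sigma-\sigma_\nu|\le V_j/2$, then $|L^\pm(\tau_\sigma)-M|\le3MV_j/\ell$.
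\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:basic}.
\end{IEEEproof}

\subsection{Moving the Optimal Price}

Cut $[0,N]$ into $t$ \emph{regions} of length $\lfloor N/t\rfloor$ or $\lceil N/t\rceil$.
A region is \emph{fresh} if none of its columns has a notch.
Fix a node $\nu$ of depth $j$ and put $p=\lfloor\ell/(4W_j)\rfloor$.
Then $p\ge4$ and $\ell/5\le pW_j\le\ell/4$.
A \emph{step} of sign $\pm$ is an integer of the form
\begin{equation}\label{eq:step}
 p'\sigma_\nu\pm e,\qquad p\le p'<2p,\quad \ell/20\le e\le\ell/10,
\end{equation}
with $p'$ and $e$ integers.
There are at least $p\ell/25$ distinct steps of each sign, and none exceeds $3p\ell$.

In each region, mark off from the left $n_j=\lfloor\lfloor N/t\rfloor/(660p\ell)\rfloor$ consecutive \emph{stretches} of length $660p\ell$.
Put $\xi=N/(tp\ell)$.
The bounds on $p$, together with $M\ell\le N\le2M\ell$ and \eqref{eq:large}, give
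\begin{equation}\label{eq:xi}
 10^6\le1600MV_j/\ell\le\xi\le M/(2t),\qquad \xi/700\le n_j\le\xi/660.
\end{equation}
A \emph{chain} in a stretch is a sequence $z_0<z_1<\cdots<z_{220}$, where $z_0$ is the left end of the stretch and all the differences $z_i-z_{i-1}$ are steps of the same sign.
It stays inside the stretch.
Its notches are the $\nu$-notches in the columns $z_1,\ldots,z_{220}$.

\begin{lemma}\label{lem:move}
Suppose that an array is balanced at a node $\nu$ of depth $j$ and has at least two fresh regions.
Select at least $MV_j/\ell$ stretches in one fresh region.
\begin{enumerate}
\item For each child $\nu'$ of $\nu$ there is a sign with the following property.
Take any chain of that sign in each selected stretch, and insert their notches one at a time from left to right.
Then at some point, possibly at the start, the array is balanced at $\nu'$.
\item Let $\Lambda$ be any $M$-level SDQ.
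In each selected stretch take any chain of sign $+$ whose notched columns are not thresholds of $\Lambda$.
After all these notches are inserted, $\Lambda$ is not optimal.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:move}.
\end{IEEEproof}

\subsection{The Adversary}

Let $\varepsilon=10^{-6}$ and $Q=\lfloor\varepsilon N\rfloor$.

\begin{proposition}\label{prop:dist}
There is a distribution on finitely many arrays satisfying the QI under which every deterministic algorithm that makes fewer than $(J+1)Q/2$ queries fails with probability at least $2^{-M}$.
\end{proposition}

\begin{IEEEproof}
We first describe an adaptive adversary against a fixed algorithm.
We then show that random choices imitate it often enough.

\emph{The adaptive adversary.}
In phase $j$ the adversary holds a node $\nu$ of depth $j$ and an array that is balanced at $\nu$ and has notches in at most $j$ regions.
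It begins with the root and the base array, and it answers queries from its current array.
A query \emph{belongs} to a node if its length lies in the zone of that node.
Phase $j$ ends as soon as $Q$ queries in total, counting earlier phases, belong to $\nu$, or when the algorithm halts.

At the end of the phase, call a column \emph{blocked} if it contains a queried entry that belongs to $\nu$.
If the algorithm has halted, block the thresholds of its output as well.
At most $Q+M\le2\varepsilon N$ columns are blocked.
At least $J+2>t/2$ regions are fresh, so some fresh region has at most $4\varepsilon N/t$ blocked columns.
In that region, select the stretches that have at most $p\ell/50$ blocked columns.
By \eqref{eq:xi}, their number is at least
\[
 \xi/700-200\varepsilon\xi\ge\xi/1000\ge MV_j/\ell.
\]
While a chain is being built in a selected stretch, at least half of the steps of each sign lead to an unblocked column.
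Notches placed in unblocked columns change no earlier answer.

If the algorithm has halted, the adversary inserts chains in unblocked columns as in part 2) of Lemma~\ref{lem:move}, and stops.
The output is then wrong for an array that agrees with all the answers.
If the algorithm has not halted and $j<J$, the adversary chooses a child $\nu'$ to which at most $Q/2$ queries belong.
Such a child exists because the zones of the children are disjoint subsets of the zone of $\nu$.
The adversary balances the array at $\nu'$ by part 1) of Lemma~\ref{lem:move}, again using unblocked columns, and starts phase $j+1$.

A phase that ends without halting contains at least $Q/2$ new queries.
The algorithm therefore halts in one of the phases $0,\ldots,J$, and it fails.

\emph{The distribution.}
Start with the root and the base array.
At a node of depth $j$, make the following choices uniformly at random, in this order:
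\begin{itemize}
\item one of the children or ``stop'' (only ``stop'' if $j=J$), a fresh region, a sign, and a subset of the $n_j$ stretches of that region;
\item the $220$ steps of a chain of that sign in each chosen stretch;
\item a number in $\{0,\ldots,M\}$.
\end{itemize}
Insert that many of the notches from left to right, or all of them if there are fewer.
Then stop or move to the chosen child.
This distribution does not depend on the algorithm, and all its arrays satisfy the QI by Lemma~\ref{lem:basic}.

By \eqref{eq:xi}, $\sum_j n_j\le M/2640$, so no phase needs more than $M$ notches.
Suppose that the choices made at depths below $j$ are valid moves of the adversary.
They determine the run of the algorithm up to the end of phase $j$.
The first group of choices at depth $j$ is then valid with probability at least $1/(6t\,2^{n_j})$.
Each step reaches an unblocked column with conditional probability at least $1/2$, and the final number is valid with conditional probability at least $1/(M+1)$.
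Hence all choices are valid with probability at least
\[
 \big(6t(M+1)\big)^{-(J+1)}\,2^{-221\sum_j n_j}\ge2^{-O(\log^2M)-M/11}\ge2^{-M}.
\]
In this event, the run of the algorithm on the final array is the same as its run against the adversary, so it fails.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lower}]
Let $M'$ be the largest integer with $M'\le M$, $M'\le\sqrt{N/2}$, and $2^{-M'}>\delta$.
Put $N'=N-M+M'$.
Then $N'\ge N/2\ge M'^2$, and $M'\ge\lfloor\sqrt{K_\delta}\rfloor$ when $K_\delta$ is large.

Take the arrays of Proposition~\ref{prop:dist} for $(N',M')$, and let $U>0$ bound the absolute values of all their entries.
Extend each array to $[0,N]$ by setting
\[
 c(u,v)=3NU(v-u-1)^2\qquad\text{for } v>N'.
\]
The adjacent inequalities \eqref{eq:adj} in Appendix~\ref{app:basic} still hold.
Their left side is at least $3NU-2U$ for $v=N'$, and it equals $6NU$ for $v>N'$.
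So the extended array satisfies the QI.

An SDQ that contains all of $N',\ldots,N$ costs at most $NU$, and any other SDQ costs at least $2NU$.
An optimal $M$-level SDQ thus consists of an optimal $M'$-level SDQ of $[0,N']$ followed by $M-M'$ cells of length one.
The added entries are the same for all the arrays, so the given algorithm solves the $(N',M')$ problem with at most $T$ queries.

Suppose that $T$ is below the bound of Proposition~\ref{prop:dist} for $(N',M')$.
Averaging over the random choices of the algorithm, as in Yao's principle \cite{Yao77}, gives an array on which it fails with probability at least $2^{-M'}>\delta$.
This is a contradiction, so $T=\Omega(N'\log M'/\log\log M')$.
\end{IEEEproof}

\subsection{Remarks}

Every $w$ in Theorem~\ref{thm:lower} arises from a cost of the form \eqref{eq:cost}, up to an additive constant that does not affect the optimal SDQs.
To see this, subtract a large constant from $w$, so that splitting an interval $I$ never increases its cost.
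Let $X=Y$ be uniform, with $q=N$, and define the concave function
\[
 \phi(u)=N\max\Big\{\sum_I a_Iw(I)\;:\;a_I\ge0,\ \sum_I a_I\mathbf 1_I=u\Big\},
\]
where $I$ ranges over intervals and $\mathbf 1_I$ is the indicator vector of $I$.
A nonnegative representation of $\mathbf 1_I$ is a unit flow along $I$, and hence a mixture of partitions of $I$.
So the level $I$ has cost exactly $w(I)$.

Theorem~\ref{thm:lower} does not exclude a faster algorithm that exploits a particular $\phi$, a small $q$, or costs of bounded precision.

\section{Applications to Channel Quantization}\label{sec:app}

The conditions for the QI proved in \cite{He} give the following consequence.

\begin{corollary}
An optimal SDQ can be found within the bounds of Theorem~\ref{thm:upper} in each of the following cases.
\begin{enumerate}
\item The function $\phi$ is any concave function, and the posteriors $P_{X|Y}(\cdot|y_1),\ldots,P_{X|Y}(\cdot|y_N)$ lie on a line in this order.
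In this case the SDQ is optimal among all quantizers with $M$ outputs.
\item The objective is to maximize the $\alpha$-MI of \cite[Section V]{He} for some $\alpha\in(0,\infty]$, and for all $i<i'$ and $j<j'$,
\[
 P_{Y|X}(y_j|x_i)P_{Y|X}(y_{j'}|x_{i'})\ge P_{Y|X}(y_{j'}|x_i)P_{Y|X}(y_j|x_{i'}).
\]
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
The QI holds in case 1) by \cite[Theorem 3]{He} and in case 2) by \cite[Theorem 4]{He}.
Optimality among all quantizers in case 1) follows from \cite[Lemma 1 and Theorem 2]{He}.
\end{IEEEproof}

Case 1) includes every binary-input DMC whose outputs are sorted by likelihood ratio.
Case 2) includes pulse-amplitude modulation over a Gaussian channel whose output is binned into intervals \cite[Lemma 5]{He}.
Since Theorem~\ref{thm:upper} uses only the QI, it also applies to shortest $M$-link paths in any Monge graph.
For example, the reduction in \cite{CL} now gives $O(N\log\log K)$ expected time for $M$-means clustering of $N$ sorted real numbers.

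\section{Conclusion}\label{sec:end}

Under the QI, an optimal SDQ can be designed in $O(qN\log\log K)$ expected time.
For $M\le N/2$ and error probability $\delta\le1/M$, the number of queries needed is $N(\log K_\delta)^{1-o(1)}$ as $K_\delta$ grows.
In particular, a linear number of queries does not suffice, either deterministically or with high probability.

Two questions remain.
First, our upper and lower bounds differ by the factor $\log\log K_\delta$.
Second, Theorem~\ref{thm:lower} gives no superlinear bound for constant error probability, so linear expected time is not ruled out.
Our results are asymptotic: the constants, including $D_0$, are large and have not been optimized.

\appendices

\section{Proof of Lemma~\ref{lem:start}}\label{app:start}

The bracket $(-\infty,+\infty)$ has gap $N-1$, so assume that $N-1>3K^2$.

\emph{Case $K=M$.}
Cut $[0,N]$ into $t=M^2$ blocks of nearly equal length, each at least $2$.
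Compute $g_B(1)$ for every block by trying each middle threshold.
Choose $M$ blocks with the largest values of $g_B(1)$.
For each chosen block, compute its first $M$ gains, or all of them if there are fewer.
The DP with the SMAWK algorithm \cite{SMAWK,He} does this in $O(M|B|)$ time per block, so the total time is $O(N)$.

Let $\tau$ be the $M$-th largest gain computed.
Gains are nonincreasing within a block, so $\tau$ is also the $M$-th largest among the gains of all $t$ blocks.
By \eqref{eq:count} and Lemma~\ref{lem:cut},
\[
 L^+(\tau)\ge(t+M)-(t-1)=M+1,\qquad L^-(\tau)\le(t+M-1)+(t-1)\le3M^2.
\]
Testing $\tau$ therefore either finds $g(M)$ or gives the bracket $(\tau,+\infty)$, whose gap is $L^-(\tau)-1$.

\emph{Case $K=N-M$.}
For $0<v<N$, put $\hat g(v)=c(v-1,v+1)-c(v-1,v)-c(v,v+1)$.
Let $\tau$ be the $3K$-th smallest of these values.

If $\hat g(v)\le\tau$, then a $\tau$-optimal SDQ with the fewest levels cannot contain all of $v-1,v,v+1$, because deleting $v$ would not increase its priced cost.
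There are at least $3K$ such $v$, and each omitted point accounts for at most three of them.
So this SDQ omits at least $K$ points.
Hence $L^-(\tau)\le M$, that is, $g(M)\le\tau$.

Now take a $\tau$-optimal SDQ with the most levels, and suppose that $u<v<u'$ for one of its cells $(u,u')$.
Inserting $v$ must increase the priced cost.
Using this fact and then the QI twice, we get
\[
 \tau>c(u,u')-c(u,v)-c(v,u')\ge c(u,v+1)-c(u,v)-c(v,v+1)\ge\hat g(v).
\]
So this SDQ omits fewer than $3K$ points.
Testing $\tau$ either finds $g(M)$ or gives the bracket $(-\infty,\tau)$, whose gap is $N-L^+(\tau)<3K$.

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

\emph{Part 1).}
By summation over a rectangle, the QI follows from the adjacent inequalities
\begin{equation}\label{eq:adj}
 c(u,v+1)+c(u+1,v)-c(u,v)-c(u+1,v+1)\ge0,\qquad d=v-u\ge2.
\end{equation}
The base array contributes $\mu_d$ to the left side.
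A $\nu$-notch in column $v+1$ contributes a negative amount only if $d$ is the left endpoint of the zone of $\nu$.
A $\nu$-notch in column $v$ does so only if $d$ is the right endpoint.
In either case the amount is $-A_j$, where $j$ is the depth of $\nu$, and $\mu_d\ge RA_j$.
Hence \eqref{eq:adj} holds.

\emph{Part 2).}
Define
\[
 \eta_\sigma(d)=\sum_{\kappa>\sigma}\mu_\kappa(d-\kappa)_++\sum_{\kappa<\sigma}\mu_\kappa(\kappa-d)_++\tfrac12\mu_\sigma|d-\sigma|.
\]
Then
\[
 \psi(d)+\tau_\sigma=\eta_\sigma(d)+d\Big(\sum_{\kappa<\sigma}\mu_\kappa+\tfrac12\mu_\sigma\Big).
\]
The last term adds the same amount to every SDQ of a given block.
So the $\tau_\sigma$-optimal SDQs are those that minimize the \emph{reduced cost}, which is the sum of $\eta_\sigma$ over the cell lengths minus the amounts subtracted by notches.

The function $\eta_\sigma$ is convex, and it is linear between consecutive integers.
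In a block of length $n$ without notches, the least reduced cost with $m$ levels is therefore
\[
 m\,\eta_\sigma(n/m)=\sum_{\kappa>\sigma}\mu_\kappa(n-m\kappa)_++\sum_{\kappa<\sigma}\mu_\kappa(m\kappa-n)_++\tfrac12\mu_\sigma|n-m\sigma|.
\]
This is strictly decreasing for $m\le n/\sigma$ and strictly increasing for $m\ge n/\sigma$.
Every optimal $m$ is thus $\lfloor n/\sigma\rfloor$ or $\lceil n/\sigma\rceil$.

\emph{Part 3).}
From $M\ell\le N<M(\ell+1)$ and \eqref{eq:large} we get
\[
 \frac{N}{\ell-V_0/2}\ge M+\frac{MV_0}{2\ell}\ge M+1,\qquad
 \frac{N}{\ell+V_0/2}\le M-\frac{MV_0}{8\ell}\le M-1.
\]
Part 2) now gives \eqref{eq:bal}.

\emph{Part 4).}
It suffices to compare the two extreme values $\sigma=\sigma_\nu-V_j/2$ and $\sigma'=\sigma_\nu+V_j/2$.
Let $\Lambda$ be $\tau_\sigma$-optimal with $m=L^+(\tau_\sigma)$ levels, and let $\Lambda'$ be $\tau_{\sigma'}$-optimal with $m'=L^-(\tau_{\sigma'})$ levels.
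By \eqref{eq:count} and \eqref{eq:bal}, $M$ and all the level numbers in the statement lie in $[m',m]$.
We show that $m-m'\le3MV_j/\ell$.

Let $\kappa_1<\kappa_2$ be the endpoints of the core of $\nu$, and put $\mu=\min\{\mu_{\kappa_1},\mu_{\kappa_2}\}$.
Every integer strictly inside the core has weight less than $\mu$.
Hence $\tau_{\sigma'}-\tau_\sigma\le2N\mu/R$.
By the optimality of $\Lambda$ and $\Lambda'$, their reduced costs at the price $\tau_\sigma$ differ by at most
\begin{equation}\label{eq:close}
 N(\tau_{\sigma'}-\tau_\sigma)\le\mu/4.
\end{equation}

Each of these reduced costs is a linear combination of the weights in the list.
The two coefficients of any one weight differ by at most $N^2$.
They are integers, except possibly for the weight $\mu_\sigma$, which is less than $\mu$.
Suppose that the largest weight $\omega$ whose coefficients differ satisfies $\omega\ge\mu$.
Then the reduced costs differ by at least $\omega-2N^2\omega/R=3\omega/4$, contrary to \eqref{eq:close}.

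So $\Lambda$ and $\Lambda'$ have the same coefficients for $\mu_{\kappa_1}$ and $\mu_{\kappa_2}$.
These are $\sum_i(\kappa_1-d_i)_+$ and $\sum_i(d_i-\kappa_2)_+$, where the $d_i$ are the cell lengths.
Both SDQs have $\sum_id_i=N$.
If we clip every cell length to $[\kappa_1,\kappa_2]$, the two totals are therefore still equal, which gives $m\kappa_1\le m'\kappa_2$.
Since $m'<M$ and $\kappa_1\ge15\ell/16$, we conclude that $m-m'\le2MV_j/\kappa_1\le3MV_j/\ell$.

\section{Proof of Lemma~\ref{lem:move}}\label{app:move}

Write $V=V_j$ and $W=W_j$.
We first measure the effect of the chains.

\begin{lemma}\label{lem:shift}
Let $|\sigma-\sigma_\nu|\le V/2$.
Insert the notches of $k$ chains of the same sign, lying in distinct stretches of a fresh region.
Then $L^-(\tau_\sigma)$ and $L^+(\tau_\sigma)$ both decrease by at least $4k$ if the sign is $+$, and both increase by at least $4k$ if the sign is $-$.
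\end{lemma}

\begin{IEEEproof}
Consider one chain, with steps $p_i\sigma_\nu\pm e_i$.
Put $B=[z_0,z_{220}]$ and $P=\sum_ip_i$.

Since $e_i\le\ell/10\le p_iW/2$, step $i$ can be split into $p_i$ integer lengths that are within $W/2$ of $\sigma_\nu$.
It cannot be split into any other number of lengths from the zone of $\nu$.
Indeed, $2pW\le\ell/2$ and $\sigma_\nu\ge15\ell/16$ give
\[
 (p_i+1)(\sigma_\nu-W)>p_i\sigma_\nu+\ell/10,\qquad (p_i-1)(\sigma_\nu+W)<p_i\sigma_\nu-\ell/10.
\]

Every integer strictly inside the zone has weight less than $A_j$.
After the insertion, the SDQ of $B$ formed by the above splits therefore has reduced cost at most
\[
 -220A_j+2N^2A_j/R<-219A_j.
\]
An SDQ of $B$ that does not use a lowered entry in each of the $220$ notched columns has reduced cost at least $-219A_j$.
One that has a cell length outside the zone has reduced cost at least $(R-220)A_j>0$.
So every $\tau_\sigma$-optimal SDQ of $B$ contains all the $z_i$ and has all its cell lengths in the zone.
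It follows that $L^\pm_B(\tau_\sigma)=P$ after the insertion.

Before the insertion, $L_B^\pm(\tau_\sigma)$ is within $1$ of $|B|/\sigma$, by Lemma~\ref{lem:basic}.
Also, $|B|/\sigma_\nu=P\pm\sum_ie_i/\sigma_\nu$, where $\sum_ie_i/\sigma_\nu\ge11\ell/\sigma_\nu\ge10$.
Finally,
\[
 \left|\frac{|B|}{\sigma}-\frac{|B|}{\sigma_\nu}\right|\le\frac{660p\ell\cdot V/2}{(15\ell/16)^2}\le\frac{100V}{W}\le1.
\]
Thus the insertion changes $L_B^\pm(\tau_\sigma)$ by at least $8$ in the stated direction.

Now cut $[0,N]$ at the two ends of each of the $k$ chains.
The entries of the other pieces are unchanged.
Apply Lemma~\ref{lem:cut} before and after the insertion, with at most $2k$ cuts each time.
The total change is at least $8k-4k=4k$.
\end{IEEEproof}

In Lemma~\ref{lem:move} we have $4k>3MV/\ell$.
By Lemma~\ref{lem:shift} and part 4) of Lemma~\ref{lem:basic}, the following holds whenever $|\sigma-\sigma_\nu|\le V/2$.
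Inserting all the notches makes $L^\pm(\tau_\sigma)<M$ if the sign is $+$, and $L^\pm(\tau_\sigma)>M$ if the sign is $-$.

\emph{Part 1).}
Put $\sigma=\sigma_{\nu'}$ and $V'=V_{j+1}$.
Then $|\sigma-\sigma_\nu|=2V/\gamma\le V/2$.
Choose the sign $+$ if $L^-(\tau_\sigma)\ge M$, and the sign $-$ otherwise.
A single notch in column $z$ changes $L^-(\tau_\sigma)$ by at most $4$.
To see this, cut at $z-1$ and $z$ and use Lemma~\ref{lem:cut}, noting that the level numbers of the pieces do not change.
Hence at some point during the insertion,
\begin{equation}\label{eq:hit}
 |L^-(\tau_\sigma)-M|\le2.
\end{equation}

At that point some other region $B'$ is still fresh.
Let $(\sigma_1,\sigma_2)$ be either $(\sigma-V'/2,\sigma)$ or $(\sigma,\sigma+V'/2)$.
Cut $[0,N]$ at the ends of $B'$.
On the other pieces, $L^-(\tau_{\sigma_1})\ge L^+(\tau_{\sigma_2})$ by \eqref{eq:count}.
Lemma~\ref{lem:cut}, part 2) of Lemma~\ref{lem:basic}, and \eqref{eq:large} then give
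\[
 L^-(\tau_{\sigma_1})-L^+(\tau_{\sigma_2})\ge\frac{|B'|\,V'/2}{\sigma_1\sigma_2}-6\ge\frac{MV'}{5t\ell}-6\ge3.
\]
Together with \eqref{eq:hit}, this shows that the array is balanced at $\nu'$.

\emph{Part 2).}
Put $\tau=\tau_{\sigma_\nu-V/2}$.
We have $L^-(\tau)>M$ for the old array and $L^+(\tau)<M$ for the new array.
Suppose that $\Lambda$ is an optimal $M$-level SDQ for the new array.
Then it is $\tau'$-optimal for the new array, where $\tau'$ is the new value of $g(M)$, and $\tau'<\tau$ by \eqref{eq:count}.
The notches do not change the cost of $\Lambda$, and they increase no entry.
So $\Lambda$ is also $\tau'$-optimal for the old array.
For the old array this gives $M\ge L^-(\tau')\ge L^-(\tau)>M$, a contradiction.

\end{document}
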